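\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}

\title{Equivariant Gabber presentations and fixed loci}
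\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Gabber's presentation lemma \cite[\S3]{Gab} says that a nowhere dense closed subscheme $Z$ of a smooth variety $X$ locally looks like a closed subscheme of $\A^1_W$ which is finite over $W$.
It underlies the exactness of Gersten complexes \cite{CTHK} and much of motivic homotopy theory over a field \cite{Mor}.
Gabber worked over infinite fields. Finite fields are treated in \cite{HK}, and Nisnevich-local versions over a base in \cite{SS,DHKY,BK}.

Bachmann \cite{Bac} proved a $C_2$-equivariant version over infinite fields of characteristic $\ne 2$ and raised the question of other groups.
Belfiori \cite{Bel} extended it to cyclic groups of prime power order $q$, over infinite perfect fields containing a primitive $q$-th root of unity.
The same paper shows that, given enough roots of unity, every other finite abelian group acts on some pair $(X,Z)$ which has no presentation.
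For a general group, the problem is therefore to decide \emph{which} pairs have one.

We solve this problem for all tame actions of finite groups, over an arbitrary base scheme, and with an equivariant vector bundle of any rank in place of $\A^1_W$ (Theorem \ref{thm:main}).
Once the fiber of the bundle occurs in the tangent space, the only obstruction is a dimension count on fixed loci.
For a line with character $\chi$, the condition is that $Z$ should not contain the fixed locus of $\ker\chi$.
We also prove the rank one criterion for linearly reductive groups of any dimension (Theorem \ref{thm:red}).
In characteristic zero this covers every closed orbit of a reductive group on a smooth affine variety.
We do not treat higher rank for groups of positive dimension.

There are two applications.
First, the theorems of Bachmann and Belfiori hold over every $\mathbb Z[1/q,\zeta_q]$-scheme, including finite and imperfect fields, and we determine all pairs of a finite group and a field for which presentations always exist (Proposition \ref{prop:class}).
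Second, Gersten complexes are exact for all finite groups of invertible order, and for smooth linearly reductive groups over perfect fields, provided codimension is measured in all fixed loci at once (Proposition \ref{prop:gersten}).

\subsection*{Notation}
Schemes are separated, groups act trivially on the base, and vector bundles are identified with their total spaces.
We write $\A^\chi$ for the affine line with the action given by a character $\chi$.
An \emph{étale neighborhood} of an equivariant map $O \to X$ is an equivariant étale map $X' \to X$ together with an equivariant lift of $O$.

For $Y$ locally of finite type over a field, $\dim_y Y$ is the largest dimension of a component through $y$, and $\codim_y(Z,Y) = \dim_y Y - \dim_y Z$.
If $Y$ is smooth and $H$ is linearly reductive, then $Y^H$ is smooth and its tangent spaces are the $H$-invariants in those of $Y$ \cite[Proposition A.8.10]{CGP}.

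If $G$ is finite and $z$ is a point of a $G$-scheme, the \emph{decomposition group} $D$ is the set-theoretic stabilizer of $z$, and the \emph{inertia group} $I$ is the kernel of the action of $D$ on $k(z)$.
We put $Gz = G \times^D \Spec k(z)$.
\emph{Representations} of $D$ over $k(z)$ are finite dimensional and semilinear, so they are the same as equivariant vector bundles on $Gz$.

\section{Presentation lemma}
\begin{definition}
Let $X$ be a smooth $G$-scheme over $S$, let $Z \subset X$ be an invariant closed subscheme, and let $O \to Z$ be equivariant.
A \emph{presentation of $(X,Z)$ along $O$} consists of
\begin{itemize}
\item an étale neighborhood $X' \to X$ of $O$,
\item a smooth $G$-scheme $W$ over $S$ and an equivariant vector bundle $V \to W$,
\item an equivariant étale map $\varphi: X' \to V$,
\end{itemize}
such that, for $Z' = Z_{X'}$, the map $\varphi|_{Z'}$ is a closed immersion, $\varphi^{-1}(\varphi(Z')) = Z'$, and $Z' \to W$ is finite.
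Its \emph{type} is the pullback of $V$ to $O$.
It is \emph{centered} if the zero section of $V$ lifts to an equivariant section $W \to X'$ whose image contains $O$.
\end{definition}

A presentation of $(X,Z)$ is also one for any smaller invariant closed subscheme containing $O$.

\begin{theorem} \label{thm:main}
Let $G$ be a finite group, $S$ a scheme, $X$ a smooth $G$-scheme over $S$ and $Z \subset X$ an invariant closed subscheme.
Let $z \in Z$ be any point, with image $s \in S$, residue field $K$, decomposition group $D$ and inertia group $I$.
Assume that $|I|$ is invertible in $K$.
Put $T = T_{X/S} \otimes K$, and let $U$ be a representation of $D$ over $K$.

Then $(X,Z)$ has a presentation of type $U$ along $Gz$ if and only if $U$ is isomorphic to a subrepresentation of $T$ and
\begin{equation} \label{eq:crit}
\codim_z(Z_s^H, X_s^H) \ge \dim_K U^H \quad \text{for every subgroup } H \subset I.
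\end{equation}
In that case $X'$ and $W$ can be chosen affine, and so that the following hold as well.
\begin{enumerate}
\item If $U^I = 0$, or if $K/k(s)$ is separable, the presentation is centered.
\item If $U$ is the pullback of an equivariant vector bundle $U_S$ on $S$, then $V = W \times_S U_S$.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor:line}
Suppose that $\dim U = 1$, with $I$ acting through $\chi$.
A presentation of type $U$ exists if and only if $\chi$ occurs in $T|_I$ and $Z_s$ contains no neighborhood of $z$ in $X_s^{\ker \chi}$.
For $\chi = 1$ the second condition implies the first.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:rep}(3) below, $U$ embeds in $T$ if and only if $\chi$ occurs in $T|_I$.
Condition \eqref{eq:crit} is empty unless $H \subset \ker\chi$, and then $X_s^H$ is a smooth scheme containing $X_s^{\ker\chi}$.
For $\chi=1$, the second condition gives $\dim T^I > \dim_z Z_s^I \ge 0$.
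\end{proof}

\begin{remark}
Here are some examples over a field $k$, with $z$ the origin.
\begin{enumerate}
\item Let $C_{p_1} \times C_{p_2}$ act on $\A^2$, each factor scaling one coordinate faithfully.
The loci $X^{\ker \chi}$ in question are the two axes.
So a presentation of rank one exists if and only if $Z$ does not contain both of them.
The union of the axes is the counterexample of \cite{Bel}.
\item Let $S_3$ permute the coordinates of $\A^3$, with $6 \in k^\times$.
An invariant curve containing the diagonal has no presentation of rank one.
But every invariant curve through $z$ has a presentation whose type is the irreducible representation of dimension two.
\item Tameness cannot be omitted.
In characteristic $p > 2$, let a generator $\sigma$ of $C_p$ act on $k[x_1,x_2,y_1,y_2,t]$ by $x_i \mapsto x_i + y_i$, $y_i \mapsto y_i$ and $t \mapsto t + x_1y_2 - x_2y_1$.
Then $Z = \{z\}$ and $U = T$ satisfy \eqref{eq:crit}.
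A presentation would linearize the action at $z$, and so yield an invariant power series with linear term $t$.
Its quadratic term $Q$ would satisfy $Q - \sigma Q \equiv x_1y_2 - x_2y_1$ modulo terms of higher degree.
This is impossible, since $x_1y_2$ and $x_2y_1$ always have the same coefficient in $Q - \sigma Q$.
\end{enumerate}
\end{remark}

For the second theorem, let $G$ be a linearly reductive affine group scheme of finite type over a field $k$, and let $X$ be a smooth affine $G$-scheme.
Let $y \in X \git G$ be any point, $\kappa$ its residue field and $\Omega$ an algebraic closure of $\kappa$.
The fiber $X_y$ has a unique minimal non-empty invariant closed subscheme $O$, the \emph{closed orbit over $y$}.
We have $\cO(O)^G = \kappa$ and $O \otimes_\kappa \Omega \simeq G_\Omega/H$, where $H$ is the stabilizer of a chosen point $o \in O(\Omega)$.
Since $O$ is affine, $H$ is linearly reductive.
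Call $O$ \emph{separable} if $\kappa/k$ is separable and $O$ is smooth over $\kappa$.
This is automatic when $k$ is perfect and $G$ is smooth.
Let $N$ be the normal bundle of $O$ in $X \times_{X \git G} \Spec \cO_{X \git G,y}$.

Regard $o$ as a closed point of $X_\Omega = X \otimes_k \Omega$, with ideal $\m_o$.
For a character $\chi$ of $H$, let $X^\chi \subset X_\Omega$ be cut out by all $H$-isotypic components of $\m_o$ except those of types $\chi^{-1}, \chi^{-2}, \dots$.
If $\chi$ has finite order, then $X^\chi = X_\Omega^{\ker\chi}$.
Otherwise $H/\ker\chi = \Gm$, and $X^\chi$ is the locus of $x \in X_\Omega^{\ker\chi}$ with $\lim_{t \to 0} tx = o$.

\begin{theorem} \label{thm:red}
In this situation, assume that $O$ is separable, and let $Z \subset X$ be an invariant closed subscheme containing $O$.
Let $L$ be an equivariant line bundle on $O$, and let $\chi$ be the character of $H$ on $L_o$.
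Assume that $\kappa$ is infinite or that $\chi$ has finite order.
Then $(X,Z)$ has a presentation of type $L$ along $O$ if and only if
\begin{enumerate}[(i)]
\item $\chi = 1$ or $L$ is an equivariant summand of $N$, and
\item $Z_\Omega$ contains no neighborhood of $o$ in $X^\chi$.
\end{enumerate}
In that case it can be chosen centered, with $X'$ and $W$ affine, and with $V = W \times \A^\lambda$ if $L$ comes from a character $\lambda$ of $G$.
\end{theorem}

\begin{remark}
The hypothesis on $\kappa$ is needed.
Let $\Gm$ scale $\A^2_{\mathbb F_q}$, let $O$ be the origin and let $Z$ be the union of the rational lines through it.
Then (i) and (ii) hold for the character of weight one.
But the fiber of $X' \to W$ through the origin would be an invariant smooth curve germ over $\mathbb F_q$, hence the germ of one of these lines.
\end{remark}

The proofs rest on three lemmas. They do not use the non-equivariant presentation lemma.

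\begin{lemma} \label{lem:rep}
Let a finite group $D$ act on a local ring $(A,\m,K)$, and assume that the kernel $I$ of the action on $K$ has order invertible in $K$.
\begin{enumerate}
\item The functor $M \mapsto M^D$ is exact on equivariant $A$-modules.
\item Given finitely many non-maximal primes of $A$, there is $c \in \m^D$ whose powers are pairwise distinct modulo each of them.
\item Representations $E$ of $D$ over $K$ are semisimple and satisfy $E^D \otimes_{K^D} K = E^I$.
One representation embeds in another if and only if it does so after restriction to $I$.
\item If $K_0 \subset K$ is a $D$-stable subfield with $K/K_0$ finite and purely inseparable, then every representation descends to $K_0$, uniquely up to isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $K$ we have $\sum_{g \in D} g = |I| \operatorname{Tr}_{K/K^D} \ne 0$.
Lifting an element of non-zero trace and dividing by an invariant unit, we find $a \in A$ with $\sum_g g(a) = 1$.
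Then $m \mapsto \sum_g g(am)$ is a natural projection of $M$ onto $M^D$.

(2) Choose $b \in \m$ outside all translates of the given primes, and put $c = \prod_g g(b)$.
For $i<j$ the element $c^i - c^j$ is a unit multiple of $c^i$.

(3) The formula is Galois descent for $D/I$, and semisimplicity follows from (1) applied to the modules $\Hom_K(E,E')$.
The formula, applied to these modules, shows that non-isomorphic simple representations have no common constituent over $I$.
So multiplicities can be read off over $I$.

(4) By (3) and the Brauer--Nesbitt and Noether--Deuring theorems \cite[30.16, 29.7]{CR}, a representation over $K$ or $K_0$ is determined by the characteristic polynomials of the elements of $I$.
This gives uniqueness.
For existence we may assume that the characteristic is $p>0$.
Choose a power $q$ of $p$ with $K^q \subset K_0$ and $q \equiv 1 \bmod |I|$.
Let $E_0$ be the extension of scalars of $E$ along the equivariant map $K \to K_0$, $x \mapsto x^q$.
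The eigenvalues of $g \in I$ on $E_0$ are the $q$-th powers of those on $E$, so they are the same.
Hence $E_0 \otimes_{K_0} K \simeq E$.
\end{proof}

The next lemma is a general position statement in the spirit of Serre's splitting theorem.
Its coefficients are taken from the maximal ideal, so the size of the residue field plays no role.

\begin{lemma} \label{lem:move}
In the situation of Lemma \ref{lem:rep}, let $A$ be noetherian and let $M$ be an equivariant finite free $A$-module.
Put $r_H = \dim_K (M/\m M)^H$ and assume that $\dim (\Spec A)^H \le r_H$ for all $H \subset I$.
Then for every $v \in M^D$ there is $v' \in (\m^2 M)^D$ such that $v + v'$ has no zero on $P = \Spec A \setminus \{\m\}$.
\end{lemma}
\begin{proof}
The inertia group of any point of $P$ is contained in $I$.
The points with inertia group $H$ form an open subscheme $P_H$ of $(\Spec A)^H \setminus \{\m\}$, so $\dim P_H < r_H$.
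The $H$-invariant part of the restriction of $M$ to $(\Spec A)^H$ is a vector bundle $M_H$ of rank $r_H$, and elements of $M^D$ restrict to sections of it.

We claim that $(\m^2M)^D$ generates $M_H$ at each $x \in P_H$.
Let $\mathfrak q \subset A^D$ be the prime below $x$.
The maximal ideals of $A_{\mathfrak q}$ are the translates of $x$, so
\[ (\m^2M)_{\mathfrak q} = M_{\mathfrak q} \to \prod_{x' \in Dx} M \otimes k(x') \]
is surjective.
By Lemma \ref{lem:rep}(1) it is surjective on invariants.
The invariants of the target are $(M \otimes k(x))^{D_x}$, where $D_x$ is the decomposition group of $x$.
These span $(M \otimes k(x))^H$ by Galois descent, which proves the claim.

Since $A$ is noetherian, finitely many $v_1, \dots, v_m \in (\m^2M)^D$ generate all the bundles $M_H|_{P_H}$.
Let $B_H \subset P_H \times \A^m$ be the zero scheme of $v + \sum t_jv_j$.
When non-empty, it is an affine bundle of rank $m - r_H$ over $P_H$.
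Thus $B = \coprod_H B_H$ has dimension $< m$.
Apply Lemma \ref{lem:rep}(2) to the images in $P$ of the generic points of $B$.
For $a_1 = c^e$ with $e \gg 0$, the function $t_1 - a_1$ vanishes at none of these generic points, so its zero scheme in $B$ has smaller dimension.
Repeating this with $t_2, \dots, t_m$, we find $a_1, \dots, a_m \in A^D$ such that the $t_j - a_j$ have no common zero on $B$.
Take $v' = \sum a_jv_j$.
\end{proof}

The third lemma turns quasi-finiteness into a presentation.
Case (a) is the henselization argument of \cite[proof of Theorem 2.1, Steps 4 and 5]{Bac}; compare \cite{Gab,SS}.
We use that, for $G$ finite or linearly reductive, disjoint invariant closed subsets of an affine $G$-scheme are separated by an invariant function.

\begin{lemma} \label{lem:finish}
Let $X$ and $W$ be smooth affine $G$-schemes over $S$, and let $Z \subset X$ be a finitely presented invariant closed subscheme.
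Let $V \to W$ be an equivariant vector bundle and $\varphi: X \to V$ an equivariant map.
Assume one of the following.
\begin{enumerate}[(a)]
\item $G$ is finite and $O = \Spec k(z)$, where $z \in Z$ has decomposition group $G$ and $k(\varphi(z)) = k(z)$.
\item $S = \Spec k$, $G$ is linearly reductive, $O \subset Z$ is an invariant closed subscheme with $\cO(O)^G = k$, and $O \to W$ is a closed immersion.
\end{enumerate}
Suppose that, along $O$, the map $\varphi$ is étale and $Z \to W$ is quasi-finite.
Then there are an affine étale neighborhood $W' \to W$ of the image of $O$ and an invariant affine open $X' \subset X_{W'}$ such that $X' \to V_{W'}$ is a presentation along $O$.
If $\varphi(O)$ lies in the zero section, the presentation can be chosen centered.
\end{lemma}
\begin{proof}
After inverting an invariant function on $X$, we may assume that $\varphi$ is étale and $Z \to W$ is quasi-finite.
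If $\varphi(O)$ lies in the zero section, we enlarge $Z$ by multiplying its ideal by that of $\varphi^{-1}(0)$.
It remains quasi-finite over $W$.

In case (a), let $W^h$ be the henselization of $W$ at the image of $z$.
In case (b), let $W^h = W \times_{W \git G} \Spec R$, where $R$ is the henselization of $W \git G$ at the image of $O$.
In both cases $W^h$ is a cofiltered limit of affine étale neighborhoods, and it has no non-trivial invariant idempotents.
All data are finitely presented, so we may base change to $W^h$ and prove the assertion there.

We claim that there is an invariant decomposition $Z = Z_1 \amalg Z_2$, with $Z_1$ finite over $W^h$ and $O$ closed in $Z_1$, such that
\begin{equation} \label{eq:local}
\text{every non-empty invariant closed subset of $Z_1$ meets $O$.}
\end{equation}
In case (a), take $Z_1 = \Spec \cO_{Z,z}$, which is finite over $W^h$ and clopen in $Z$ by \cite[Tag 04GJ]{Sta}.
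In case (b) we use Zariski's main theorem for stacks: a representable, separated, quasi-finite map of noetherian algebraic stacks is an open immersion followed by a finite map \cite[Théorème 16.5]{LMB}.
Applied to $[Z/G] \to [W^h/G]$, it embeds $Z$ as an invariant open of a $G$-scheme $\bar Z$ which is finite over $W^h$.
The subscheme $O$ is closed in $\bar Z$ because it is closed in $W^h$.
By linear reductivity $\cO(\bar Z)^G$ is finite over $R$, hence a product of local rings.
Let $Z_1 \subset \bar Z$ be the corresponding clopen piece which contains $O$.
Its ring of invariants is local, which gives \eqref{eq:local}.
Applying \eqref{eq:local} to $Z_1 \setminus Z$ shows that $Z_1 \subset Z$, and the claim follows.

Now $Z_1 \to V$ is finite and unramified, and $O \to V$ is a closed immersion.
A section of a separated unramified map is clopen, so the preimage of $\varphi(O)$ in $Z_1$ has the form $O \amalg O'$.
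By \eqref{eq:local} we have $O' = \emptyset$.
By Nakayama's lemma, the support of the cokernel of $\cO_V \to \varphi_*\cO_{Z_1}$ therefore misses $\varphi(O)$.
Applying \eqref{eq:local} to the preimage of this support shows that it is empty.
Thus $Z_1 \to V$ is a closed immersion.

As $\varphi$ is étale, $\varphi^{-1}(\varphi(Z_1)) = Z_1 \amalg Z_3$ with $Z_3$ closed and invariant.
Let $X'$ be the non-vanishing locus of an invariant function which is invertible on $Z_1$ and zero on $Z_2 \cup Z_3$.
Then $X' \to V$ has the required properties.
If $Z$ was enlarged, then $X' \cap \varphi^{-1}(0) \to W^h$ is an étale closed immersion with non-empty invariant image.
It is therefore an isomorphism, and its inverse is the desired section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\dim_z X_s^H = \dim T^H$.
So for $U \subset T$, condition \eqref{eq:crit} says that $\dim_z Z_s^H \le \dim (T/U)^H$ for all $H \subset I$.

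\textbf{Necessity.}
Given a presentation, let $w \in W$ be the image of $z$.
The differential of $X' \to W$ is a surjection $T \to T_{W/S} \otimes K$ with kernel $U$.
For $H \subset I$, the scheme $(Z'_s)^H$ is étale over $Z_s^H$ and finite over $W_s^H$.
Hence $\dim_z Z_s^H \le \dim_w W_s^H = \dim (T/U)^H$.

\textbf{Reductions for sufficiency.}
The functor $G \times^D -$ turns a $D$-equivariant presentation along $z$ into a $G$-equivariant one along $Gz$, and preserves (1) and (2).
So let $G = D$.
Invariant affine open neighborhoods of $z$ are now cofinal.
We assume $X$ and $S$ affine and shrink $X$ freely.
As in \cite{BK}, we may enlarge $Z$ to a finitely presented subscheme without changing $Z_s$, by keeping only finitely many of its equations and their translates.

Put $k = k(s)$ and $d = \operatorname{trdeg}(K/k)$.
By Lemma \ref{lem:rep}(3) we can write
\[ T \simeq U \oplus N \oplus K^n, \qquad U \simeq K^r \oplus U', \qquad N^I = (U')^I = 0. \]
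The hypothesis reads $\dim_z Z_s^H \le n + \dim N^H$.
Taking $H = I$ gives $d \le n$.

\textbf{Step 1:}
We construct an invariant smooth map $f: X \to \A^n_S$ with the following properties.
The extension $K/k(f(z))$ is finite, and it is separable if $K/k$ is.
The fiber $F$ of $f|_Z$ through $z$ satisfies $\dim_z F^H \le \dim N^H$ for all $H \subset I$.

Let $A = \cO_{X_s,z}$.
By Lemma \ref{lem:rep}(1), the maps $\cO_{X,z}^D \to A^D \to K^D$ are surjective.
So it suffices to choose $f_1, \dots, f_n$ in $A^D$, and smoothness at $z$ means that the $df_i \in T^\vee$ are linearly independent \cite[17.11.1]{EGA}.
Averaging over $I$ shows that $d(A^I)$ spans $(T^\vee)^I$.
The extension $A^D \to A^I$ is étale, because $D/I$ acts faithfully on the residue field $K$ of $A^I$.
Consequently
\begin{equation} \label{eq:span}
\text{the differentials of elements of $A^D$ span $(T^\vee)^I$.}
\end{equation}
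This space has dimension $n + r$.

First choose $f_1, \dots, f_d \in A^D$ with independent differentials and with algebraically independent values at $z$.
If $K/k$ is separable, we lift a separating transcendence basis of $K^D/k$.
Otherwise the characteristic is $p > 0$.
We then start from any $d$ invariants with independent differentials, and successively add $p$-th powers of invariants to make the values algebraically independent.
Now $k' = k(f_1, \dots, f_d)$ is a subfield of $A^D$, the extension $K/k'$ is finite, and
\[ \dim \cO_{Z_s^H,z} = \dim_z Z_s^H - d \le n - d + \dim N^H. \]

Using \eqref{eq:span}, choose $f_{d+1}, \dots, f_n \in A^D$ so that all $n$ differentials are independent.
For $i>d$ let $P_i \in k'[t]$ be the minimal polynomial of $f_i(z)$.
We modify $f_{d+1}, \dots, f_n$ in turn.
At stage $i$, consider the finitely many non-maximal primes of $A$ which are minimal primes of one of the rings
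\[ \cO_{Z_s^H,z}/(P_j(f_j) : d < j < i), \qquad H \subset I, \]
and choose $c$ for them as in Lemma \ref{lem:rep}(2).
Since $P_i$ has finitely many roots in any field over $k'$, the element $P_i(f_i + c^e)$ lies in none of these primes for $e \gg 0$.
Replace $f_i$ by $f_i + c^e$ for such an $e \ge 2$; this changes neither its value nor its differential at $z$.
Dividing by $P_i(f_i)$ now lowers the dimension of each of the above rings, unless that dimension is already zero.
After the last stage the dimensions are at most $\dim N^H$.
All $P_i(f_i)$ vanish in $\cO_{F,z}$, and $z$ is closed in $F$, so $f$ is as required.

\textbf{Step 2:}
We enlarge the base so that $U'$ and $N$ are defined over it.
Let $K_0$ be the separable closure of $k(f(z))$ in $K$.
Let $R_0$ be the henselization of $\A^n_S$ at $f(z)$, and let $R$ be the finite étale local $R_0$-algebra with residue field $K_0$.
The action of $D$ on $K_0$ lifts uniquely to $R$.
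By Lemma \ref{lem:rep}(4), the representations $U'$ and $N$ descend to $K_0$.

The skew group ring $R[D]$ is a finite algebra over the henselian ring $R_0$, so idempotents lift to it from its reduction $K_0[D]$.
The latter is semisimple.
Hence every representation over $K_0$ lifts to a projective $R[D]$-module, which is finite free over $R$.
Spreading out, we obtain an affine $D$-scheme $Y$, étale over $\A^n_S$, with a $D$-stable point $y$ of residue field $K_0$.
It carries equivariant vector bundles $\cU'$ and $\cN$ which pull back to $U'$ and $N$ over $K$.

The inclusion $K_0 \subset K$ makes $X \times_{\A^n_S} Y$, with the diagonal action, an étale neighborhood of $z$.
We replace $X$ by it.
Now $X \to Y$ is smooth, with relative tangent space $U \oplus N$ at $z$.
The extension $K/k(y)$ is finite and purely inseparable, and $\dim_z Z_y^H \le \dim N^H$ for all $H \subset I$.

\textbf{Step 3:}
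We choose the remaining coordinates.
Put $C = \Omega_{X/Y} \otimes K$.
By \eqref{eq:span} there are invariant functions $u_1, \dots, u_r$ whose differentials form a basis of $C^I$.
Differentiation gives an exact sequence of equivariant $\cO_{X,z}$-modules
\[ \m_z \otimes_{\cO_Y} (\cU' \oplus \cN) \to C \otimes_K (U' \oplus N) \to \Omega_{K/K_0} \otimes_K (U' \oplus N) \to 0. \]
The last term has no invariants, since $I$ acts trivially on $\Omega_{K/K_0}$.
By Lemma \ref{lem:rep}(1), there is thus an equivariant $Y$-map $(u',v): X \to \cU' \oplus \cN$ which vanishes at $z$ and whose differential there is the projection $U \oplus N \to U' \oplus N$.

Apply Lemma \ref{lem:move} to the ring $\cO_{Z_y,z}$ and the section $v$, and lift the correction term to $(\m_z^2 \otimes \cN)^D$.
This makes $z$ an isolated zero of $v$ on $Z_y$, without changing the differential of $v$.
Set
\[ W = \cN, \qquad V = \A^r \times (\cU' \times_Y W), \qquad \varphi = (u_1, \dots, u_r, u', v): X \to V. \]
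Then $\varphi$ is étale at $z$, and $V$ pulls back to $U$.
The image $w \in W$ of $z$ is the origin over $y$, so $Z \to W$ is quasi-finite at $z$.
The extension $K/k(\varphi(z))$ is separable because $\varphi$ is étale, and purely inseparable by Step 2.
So it is trivial, and Lemma \ref{lem:finish}(a) provides a presentation of type $U$.

\textbf{Step 4:}
It remains to arrange (1) and (2).
If $U^I = 0$, then $r = 0$ and $\varphi(z)$ lies in the zero section.
If $K/k$ is separable, then $K = K_0$ by Step 1, and we achieve the same by subtracting from the $u_i$ invariant functions defined near $y \in Y$.
In either case Lemma \ref{lem:finish} gives a centered presentation.
In the situation of (2), the fibers of $V$ and $W \times_S U_S$ at $w$ are isomorphic by Lemma \ref{lem:rep}(4).
By Lemma \ref{lem:rep}(1), an isomorphism extends equivariantly to an invariant affine open neighborhood of $w$, and we restrict the presentation to this neighborhood.
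\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Equivariant coherent sheaves on $O$ are locally free, by homogeneity.
They are semisimple, because $O$ is affine and $G$ is linearly reductive.
They satisfy
\begin{equation} \label{eq:hom}
\Hom^G_O(E,E') \otimes_\kappa \Omega = \Hom_H(E_o,E'_o).
\end{equation}

\textbf{Necessity.}
Given a presentation, the fiber $C$ of $X'_\Omega \to W_\Omega$ through $o$ is an $H$-invariant smooth curve with $\m_{C,o}^j/\m_{C,o}^{j+1} \simeq \chi^{-j}$.
The equations of $X^\chi$ therefore vanish on $C$ to every order at $o$.
Since $C \cap Z'_\Omega$ is finite, (ii) follows.

If $\chi \ne 1$, the invariant section $\varphi|_O$ of $L$ is zero by \eqref{eq:hom}.
So $O$ lies in the smooth divisor $\varphi^{-1}(0)$, whose conormal bundle restricts to $L^\vee$.
The resulting map $L^\vee \to N^\vee$ is non-zero, since its composite with $N^\vee \to \Omega_{X/k}|_O$ is non-zero.
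This gives (i).

For the converse, assume (i) and (ii).

\textbf{Step 1:}
We pass to the base field $\kappa$.
After shrinking $X \git G$ around $y$, a separating transcendence basis of $\kappa/k$ lifts to an invariant map $X \to \A^d$.
Choose an integral scheme $Y$, étale over $\A^d$, with function field $\kappa$.
Then $X \times_{\A^d} Y$ is an étale neighborhood of $O$.
Its generic fiber $X_1$ over $Y$ is a regular affine $\kappa$-scheme which contains $O$ as a closed subscheme with normal bundle $N$.
Since $O$ is smooth over $\kappa$ and regularly immersed, $X_1$ is smooth over $\kappa$ along $O$.
After inverting an invariant function, it is smooth.

A presentation for $X_1$ over $\kappa$ spreads out over a dense open of $Y$, and so gives one for $X$ over $k$.
We keep writing $Z$ for the pullbacks of $Z$.

\textbf{Step 2:}
We linearize along $O$, by a variant of Luna's slice argument \cite{Lun}.
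Embed $X_1$ equivariantly in a representation $Q$ over $\kappa$, and choose an equivariant complement $\nu$ to $T_O$ in $O \times Q$.
The addition map $\nu \to Q$ is étale along the zero section.
So an invariant affine open $X_2 \subset X_1 \times_Q \nu$ is an étale neighborhood of $O$ in $X_1$, with an equivariant retraction $X_2 \to O$.

The ideal of $O$ in $X_2$ is now an equivariant $\cO(O)$-module, and its surjection onto $N^\vee$ splits equivariantly.
A splitting defines an equivariant $O$-map $\psi: X_2 \to N$ which identifies the infinitesimal neighborhoods of $O$ with those of the zero section.
Shrinking $X_2$, we may assume that $\psi$ is étale.

\textbf{Step 3:}
Write $N = N^+ \oplus N^-$, where $N^+$ is the sum of the isotypic components of types $L^{\otimes j}$, $j \ge 1$.
Put $X^+ = \psi^{-1}(N^+)$.
We claim that some infinitesimal neighborhood of $O$ in $X^+$ is not contained in $Z$.

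Let $\hat X^\chi$ be the formal completion of $X^\chi$ at $o$.
As $X_2 \to X$ is formally étale, $\hat X^\chi \to X$ lifts uniquely to $X_2$, extending the given lift of $o$.
By uniqueness the lift is equivariant for $H \to G$.
The $N^-$-component of $\psi$ pulls back to an $H$-invariant section of $N^-$ on $\hat X^\chi$ which vanishes at $o$.
If it were non-zero, its leading term would be a non-zero invariant in a sum of representations $\chi^{-j} \otimes N^-_o$ with $j \ge 1$.
There is no such invariant, by \eqref{eq:hom}.
Hence $\hat X^\chi$ maps into $X^+$.
By (ii) and Krull's intersection theorem it does not map into $Z$, which proves the claim.

In particular $N^+ \ne 0$.
Together with (i), this shows that $L$ is a summand of $N^+$, also when $\chi = 1$.
Write $N^+ = L \oplus L^{\otimes e_1} \oplus \dots \oplus L^{\otimes e_m}$ with $e_i \ge 1$, and let $t, x_1, \dots, x_m$ be corresponding coordinates on $N^+_o$.

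The ideal of $Z$ in the infinitesimal neighborhood given by the claim is a non-zero equivariant $\cO_O$-submodule, hence a subbundle.
It therefore remains non-zero on the fiber $X^+_o$ of $X^+ \to O$.
This fiber is étale over $N_o^+$, so $\dim_o (Z \cap X_o^+) \le m$.
Thus there is a polynomial $0 \ne h \in \Omega[t,x_1,\dots,x_m]$ such that $h \circ \psi$ vanishes on $Z \cap X_o^+$ near $o$.

\textbf{Step 4:}
Let $W = L^{\otimes e_1} \oplus \dots \oplus L^{\otimes e_m} \oplus N^-$, and let $V = L \times_O W = N$.
For $a_1, \dots, a_m \in \kappa$ consider the equivariant $O$-map
\[ \gamma: L \to W, \qquad \gamma(t) = (a_1 t^{\otimes e_1}, \dots, a_m t^{\otimes e_m}, 0). \]
We can arrange that $h$ is not identically zero on the graph of $\gamma_o$.
If $\kappa$ is infinite, general $a_i$ will do, since $h(t, a_1t^{e_1}, \dots, a_mt^{e_m})$ is a non-zero polynomial in $t$ and the $a_i$.
If $\chi$ has finite order $\ell$, then $L^{\otimes \ell}$ is trivial by \eqref{eq:hom}, so we may raise the $e_i$ by multiples of $\ell$.
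As in Nagata's proof of Noether normalization, take $a_i = 1$ and $1 \ll e_1 \ll \dots \ll e_m$.
The monomials of $h$ then restrict to non-zero multiples of distinct powers of $t$.

Let $\varphi: X_2 \to V$ be $\psi$ followed by the automorphism $(t,x) \mapsto (t, x - \gamma(t))$.
It is étale and restricts to the zero section on $O$.
The geometric fiber of $X_2 \to W$ through $o$ is the preimage under $\psi$ of the graph of $\gamma_o$.
This curve lies in $X^+_o$, and $h \circ \psi$ has only finitely many zeros on it.
So $Z \to W$ is quasi-finite at $o$, and by invariance along $O$.
Lemma \ref{lem:finish}(b) now gives a centered presentation.
The bundle $V$ is pulled back from $L$, which yields the last assertion.
\end{proof}

\section{Applications}
We first determine when presentations exist unconditionally.
The implication (1)$\Rightarrow$(2) below is \cite[Theorem 2.1]{Bac} for $q=2$ and $k$ infinite, and is proved in \cite{Bel} for $k$ infinite and perfect.
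For abelian $G$ and fields with enough roots of unity, (2)$\Rightarrow$(1) is also in \cite{Bel}.

\begin{proposition} \label{prop:class}
Let $G$ be any finite group and $k$ any field.
Consider triples of a smooth $G$-scheme $X$ over $k$, a nowhere dense invariant closed subscheme $Z$ and a point $z \in Z$.
The following are equivalent.
\begin{enumerate}
\item $G$ is cyclic, its order $q$ is $1$ or a prime power, and $k$ contains a primitive $q$-th root of unity.
\item Every triple has a presentation along $Gz$ with $V = W \times \A^\chi$ for some character $\chi$ of $G$, which is centered if $\chi \ne 1$.
\item Every triple has a presentation of positive rank along $Gz$.
\end{enumerate}
For $G$ as in (1), statement (2) holds over every $\mathbb Z[1/q,\zeta_q]$-scheme $S$, provided that $Z_s$ is nowhere dense in the fiber $X_s$ containing $z$.
\end{proposition}
\begin{proof}
We begin with the last assertion, which contains (1)$\Rightarrow$(2).
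The representation $T|_I$ is non-zero, and it is a sum of restrictions of characters of $G$.
The subgroups of $I$ are totally ordered, so one of these characters $\chi$ is such that $H = \ker(\chi|_I)$ acts trivially on $T$.
If $H = I$ we take $\chi = 1$.
Now $X_s^H$ is a neighborhood of $z$ in $X_s$.
Corollary \ref{cor:line} and parts (1) and (2) of Theorem \ref{thm:main} give the result.

Clearly (2) implies (3), so assume (3).
Suppose first that $G$ has a subgroup $C$ whose order is the characteristic of $k$.
Let $C$ act on $\PP^1$ by translations, and take $X = G \times^C \PP^1$, $z = \infty$ and $Z = Gz$.
In a presentation of positive rank, $W$ is étale over $k$.
The component of $V$ containing $\varphi(z)$ is then a line on which $C$ acts linearly, hence trivially.
So $C$ acts trivially on $\hat\cO_{X,z}$, which is false.
Thus $|G|$ is invertible in $k$.

Now suppose that (1) fails.
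Let $X$ be the sum of the irreducible representations of $G$ over $k$, omitting the faithful characters.
Then $X$ is faithful.
This is clear if nothing was omitted.
Otherwise $G$ is cyclic and $k$ contains a primitive $|G|$-th root of unity, so $|G|$ has at least two prime factors.
The characters of prime power order then all occur in $X$, and they are jointly faithful.
Hence there is an invariant hypersurface $Z \subset X$ containing $X^g$ for all $g \ne 1$.

By \eqref{eq:crit} for $H = 1$, a presentation of positive rank at the origin has rank one.
Its type is a character $\chi$ occurring in $X$, so $\ker\chi \ne 1$ and $X^{\ker \chi} \subset Z$.
This contradicts Corollary \ref{cor:line}.
\end{proof}

For the second application, let $G$ be either a finite group of order invertible in a field $k$, or a smooth linearly reductive group over a perfect field $k$.
Let $E$ be a presheaf of spectra on smooth $G$-schemes of finite type over $k$.
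For $Z \subset X$ closed and invariant, let $E_Z(X)$ be the fiber of $E(X) \to E(X \setminus Z)$.
We assume that $E$ is $\A^1$-invariant, for the trivial action on $\A^1$, and that it is a Nisnevich sheaf.
The latter means that $E(\emptyset) = 0$, and that $E_Z(X) \simeq E_{Z}(X')$ for every equivariant étale map $X' \to X$ which is an isomorphism over $Z$.

With the ordinary notion of codimension, the Gersten complex of $E$ can already fail to be exact at its first term \cite[Remark 6.3]{HRO}.
Our criterion suggests a replacement.
Say that $Z$ has \emph{equivariant codimension $\ge i$} if $Z_\Omega^H$ has codimension $\ge i$ in $X_\Omega^H$, for every algebraically closed field $\Omega \supset k$ and every linearly reductive closed subgroup scheme $H \subset G_\Omega$.
This condition is stable under finite unions and étale pullback.
Let $E^{(i)}(X)$ be the colimit of the $E_Z(X)$ over such $Z$, and let $E^{(i/i+1)}$ be the cofiber of $E^{(i+1)} \to E^{(i)}$.
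Then $E^{(0)} = E$, and $E^{(i)}(X) = 0$ for $i > \dim X$.

For finite $G$, let $O = Gx$ be the orbit of any point of $X$.
In the second case, let $X$ be affine and let $O$ be the closed orbit over any point of $X \git G$; it remains a closed orbit in every affine étale neighborhood.
A subscript $O$ denotes the stalk, that is, the filtered colimit over the affine étale neighborhoods of $O$.

\begin{proposition} \label{prop:gersten}
For all $i \ge 0$ the map $\pi_*E^{(i+1)}_O \to \pi_*E^{(i)}_O$ is zero.
Consequently, for every $n$ the Gersten complex
\[ 0 \to \pi_n E_O \to \pi_n E_O^{(0/1)} \to \pi_{n-1} E_O^{(1/2)} \to \pi_{n-2} E_O^{(2/3)} \to \cdots \]
is exact.
\end{proposition}
\begin{proof}
We follow Gabber's effacement argument \cite{Gab,CTHK}.
After replacing $X$ by an affine étale neighborhood, a given class comes from $E_Z(X)$, where $Z$ has equivariant codimension $\ge i+1$.
If $Z$ misses $O$, the class vanishes in the stalk.
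Otherwise $O \subset Z$, and Corollary \ref{cor:line} or Theorem \ref{thm:red} applies with trivial type.
We obtain a presentation $X' \to \A^1_W$ with $X'$ affine and trivial action on $\A^1$.

Let $F \subset W$ be the image of $Z'$, and let $Z'' \subset X'$ be the preimage of $F$.
We check that $Z''$ has equivariant codimension $\ge i$, working over $\Omega$.
Since $(\A^1_W)^H = \A^1_{W^H}$, the set $F^H$ is the image of $(Z')^H$, so it has codimension $\ge i$ in $W^H$.
The map $(X')^H \to W^H$ is smooth, so the same bound holds for $(Z'')^H$.

Being finite over $W$, the scheme $Z'$ is closed in $\PP^1_W$.
By excision, $E_{Z'}(X') \to E_{Z''}(X')$ factors as
\[ E_{Z'}(X') \simeq E_{Z'}(\PP^1_W) \to E_{\PP^1_F}(\PP^1_W) \to E_{\A^1_F}(\A^1_W) \to E_{Z''}(X'). \]
Restriction to the section $1$ identifies $E_{\A^1_F}(\A^1_W)$ with $E_F(W)$.
The restrictions from $\PP^1_W$ to the sections $1$ and $\infty$ agree, as both sections lie in $(\PP^1 \setminus 0)_W \simeq \A^1_W$.
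The section $\infty$ misses $Z'$, so the composite is zero.

The long exact sequences of the filtration therefore break into short exact sequences
\[ 0 \to \pi_n E_O^{(i)} \to \pi_n E_O^{(i/i+1)} \to \pi_{n-1} E_O^{(i+1)} \to 0, \]
and splicing these gives the Gersten complex.
\end{proof}

\end{document}
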